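# The subforcings of strongly compact and supercompact Prikry forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which forcings, of any size, embed in a λ-strongly compact Prikry forcing, and we identify the exact large cardinal hypothesis for this classification. We then extend the Gitik–Kanovei–Koepke theorem to supercompact Prikry forcing for regular λ. Every intermediate model either contains an infinite subsequence of the Prikry sequence and is itself a tree Prikry extension, or preserves all stationary subsets of λ ∩ cof(<κ). When λ^{<λ} = λ, this yields a combinatorial classification of the subforcings of size at most λ, independent of the normal measure. At size 2^λ this independence fails.

## 1. Introduction

Throughout, κ is inaccessible, λ ≥ κ satisfies λ^{<κ} = λ, and I = P_κ(λ). A *fine measure* is a κ-complete fine ultrafilter on I. A *normal measure* is a fine measure that is normal. For a fine measure U, let ℙ_U be the strongly compact Prikry forcing with U. When U is normal, this is supercompact Prikry forcing.

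A forcing Q *embeds* in ℙ_U if its Boolean completion ro(Q) is isomorphic to a complete subalgebra of ro(ℙ_U). Equivalently, ro(Q) is a projection of ℙ_U.

We use the following notions for a complete Boolean algebra B, and apply them to a forcing through its completion.

- B is *(κ,λ)-centered* if B⁺ is the union of at most λ proper κ-complete filters.
- B is *predistributive* if, given b > 0 and fewer than κ dense open sets, there are 0 < q ≤ b and sets d_n (n < ω), dense and open below q, such that each given set contains some d_n. This is the (ω,κ)-predistributivity of [BTW]. Every κ-distributive forcing has it.
- For regular λ, an ultrafilter W on B is *indecomposable* if for every B-name τ for an ordinal below λ there is α < λ with ⟦τ ≤ α⟧ ∈ W.

### Previous results

Gitik, Kanovei and Koepke [GKK] proved that for a normal measure on κ, every intermediate model of a Prikry extension is generated by a subsequence of the Prikry sequence. For non-normal measures, Benhamou, Gitik and Hayut [BGH] characterized the σ-distributive subforcings of size κ of tree Prikry forcing. Benhamou and Gitik [BGi] showed that Add(κ,κ⁺) is consistently such a subforcing.

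Benhamou, Thei and Weltsch [BTW] showed that every subforcing of ℙ_U is predistributive and (κ,λ)-centered. If κ is 2^λ-strongly compact, they proved that every predistributive forcing *of size at most λ* embeds in some ℙ_U. They left open the subforcings of larger size, and they singled out normal measures as the central remaining problem.

For normal measures and regular λ > κ, Benhamou and Goldberg [BG] proved that ℙ_U absorbs every <κ-strategically closed forcing of size at most λ. They assume ◊(S^λ_{≥κ}) and that λ is not the successor of a singular cardinal of cofinality below κ. They also found restrictions on κ-distributive subforcings, which exclude certain club-shooting forcings.

Weltsch [W], following Hamkins [Ham] and an argument of Goldberg for regular λ, proved Woodin's maximality conjecture. It says that every U-Prikry sequence in the extension is almost contained in the generic one. It does not say which intermediate models contain such a sequence.

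### New results

The first theorem removes the size restriction from the classification in [BTW], under the optimal hypothesis. It includes the case λ = κ of tree Prikry forcing.

**Theorem A.** *The following are equivalent.*

1. *Every κ-complete filter on λ extends to a κ-complete ultrafilter.*
2. *A forcing embeds in ℙ_U for some fine measure U on P_κ(λ) if and only if it is predistributive and (κ,λ)-centered.*

*In particular, (2) holds if κ is 2^λ-strongly compact.*

The second theorem is the supercompact form of [GKK]. It applies to all intermediate models and needs no further cardinal arithmetic.

**Theorem B.** *Let λ be regular, let U be a normal measure, and let x⃗ = ⟨x_n : n < ω⟩ be ℙ_U-generic over V. Let N be a transitive model of ZFC with V ⊆ N ⊆ V[x⃗]. Exactly one of the following holds.*

**(I)** *There are integers k_0 < k_1 < ⋯ and a function g ∈ V such that*

$$N=V[\vec u],\qquad u_m=\big(x_{k_m},\,g(\vec x\restriction k_{m+1})\big).$$

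*Moreover, u⃗ is generic over V for a tree Prikry forcing each of whose ultrafilters Z satisfies U ≤_RK Z ≤_RK Uⁿ for some n.*

**(II)** *N is a generic extension of V by a complete Boolean algebra whose nonzero elements are covered by at most λ indecomposable κ-complete ultrafilters. In this case cf^N(λ) ≥ κ, and every stationary subset of λ ∩ cof(<κ) in V remains stationary in N.*

Thus (I) holds exactly when cf^N(λ) = ω. In particular, any cofinal ω-sequence in λ computes an infinite subsequence of x⃗.

**Theorem C.** *Suppose λ^{<λ} = λ, U is a normal measure, and |Q| ≤ λ. The following are equivalent.*

1. *Q embeds in ℙ_U.*
2. *Q embeds in ℙ_{U′} for every fine measure U′ on P_κ(λ).*
3. *Q is predistributive, and each condition lies in an indecomposable κ-complete ultrafilter on ro(Q).*
4. *Q is predistributive, and for each q ∈ Q one can assign to every maximal antichain A a subset A⁰ of size less than λ with the following property. For any family of fewer than κ maximal antichains A_i, some r ≤ q forces that the generic filter meets every A_i⁰.*

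As a corollary, we remove normality from the theorem of [BG] quoted above and weaken its diamond hypothesis to λ^{<λ} = λ (Corollary 6.1).

The size bound in Theorem C cannot be dropped. Call a set of conditions *centered* if each of its finite subsets has a lower bound. Let 𝒞 be the class of λ-cc forcings of size at most 2^λ that are unions of λ centered sets and in which every centered set of size less than κ has a lower bound. These forcings are κ-closed, and they satisfy condition (4) with A⁰ = A.

**Theorem D.** *Suppose κ is supercompact and λ = λ^{<λ} > κ.*

- *(a) Every member of 𝒞 embeds in ℙ_U for some normal measure U on P_κ(λ).*
- *(b) For every fine measure U on P_κ(λ), some κ⁺-cc member of 𝒞 does not embed in ℙ_U.*

So a description of the large subforcings of a given ℙ_U must refer to U. Theorem 3.1 gives an exact criterion of this kind for every fine measure. We do not treat singular λ in Theorems B–D.

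## 2. Preliminaries

Write x ≺ y if x ⊆ y and |x| < |y ∩ κ|. Let Σ be the set of finite ≺-increasing sequences from I. Then |Σ| = λ. Since κ is inaccessible, each x is the last entry of fewer than κ members of Σ.

A condition of ℙ_U is a subtree of Σ with a stem, such that every node extending the stem has a set of immediate successors in U. The order is inclusion.

The phrase "for a.e. t ∈ Iⁿ" refers to the Fubini power Uⁿ. For s ∈ Σ we have s⌢t ∈ Σ for a.e. t. Functions defined almost everywhere are extended arbitrarily.

Let 𝔹_U = ro(ℙ_U), and put

$$\mathcal G_s=\{b\in\mathbb B_U:\text{some condition with stem }s\text{ is below }b\}.$$

The first two facts below restate the Prikry property and the strong Prikry property. All three are standard; see [Gi] and [BTW, §2].

**(F1)** Each 𝒢_s is a κ-complete ultrafilter, and these ultrafilters cover 𝔹_U⁺. For every n, b ∈ 𝒢_s if and only if b ∈ 𝒢_{s⌢t} for a.e. t ∈ Iⁿ.

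**(F2)** For every s and every dense open D ⊆ 𝔹_U⁺, there is n ≥ 1 such that 𝒢_{s⌢t} meets D for a.e. t ∈ Iⁿ.

**(F3)** ℙ_U adds no bounded subsets of κ. The generic sequence has union λ, so κ acquires cofinality ω, as does λ if it is regular.

**Lemma 2.1.** *Let G be generic, with sequence x⃗. If ⟨b_s : s ∈ Σ⟩ ∈ V and b_s ∈ 𝒢_s for all s, then b_{x⃗↾n} ∈ G for all large n. In particular, b ∈ G if and only if b ∈ 𝒢_{x⃗↾n} for all large n.*

*Proof.* Choose T_s ≤ b_s with stem s. Given T with stem r, keep those t ∈ T such that t ∈ T_s whenever r ⊆ s ⊆ t. Each node has only finitely many constraints, so the result is a condition. It forces b_{x⃗↾n} ∈ G for all n ≥ |r|.

For the last assertion, let b_s be whichever of b and ¬b belongs to 𝒢_s. ∎

We also use the Engelking–Karłowicz theorem [EK]. If |Z| ≤ 2^λ and 2 ≤ μ ≤ λ, there are λ functions from Z to μ such that every partial function from Z to μ of size less than κ is contained in one of them.

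## 3. A local criterion

Fix a fine measure U and a complete Boolean algebra B. Let K(B) be the set of κ-complete ultrafilters on B. For a function f : Iⁿ → K(B) with n ≥ 1, say that:

- f *converges to* W ∈ K(B) if each b ∈ W belongs to f(t) for a.e. t;
- f *meets* a dense open set D if f(t) ∩ D ≠ ∅ for a.e. t.

**Theorem 3.1.** *B embeds in ℙ_U if and only if there is X ⊆ K(B) such that:*

- *(i) |X| ≤ λ and X covers B⁺;*
- *(ii) for each W ∈ X there are functions f_{W,k} (k < ω), from finite powers of I into X, which all converge to W and such that every dense open set is met by one of them.*

No coherence is required between the functions attached to different points of X. The next lemma supplies it.

For a family ℰ of dense open sets, put [ℰ] = ⋁⋂ℰ. A family 𝒟 of dense open sets is *W-bounded* if [ℰ] ∈ W for every ℰ ⊆ 𝒟 of size less than κ.

**Lemma 3.2.** *Let W ∈ K(B).*

- *(a) A finite union of W-bounded families is W-bounded.*
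- *(b) If f converges to W, the dense open sets met by f form a W-bounded family.*
- *(c) Suppose the functions f_i (i < ω) converge to W, and every dense open set is met by some f_i. Then for every W-bounded family, a single f_i meets all its members.*

*Proof.* Part (a) follows from [ℰ ∪ ℰ′] = [ℰ] ∧ [ℰ′].

For (b), suppose f meets every member of ℰ, where |ℰ| < κ. For a.e. t, the ultrafilter f(t) meets all these sets. By κ-completeness it meets their intersection, so it contains [ℰ]. Hence ¬[ℰ] ∉ W.

For (c), suppose that for each i the family has a member D_i not met by f_i. Put b = [{D_i : i < ω}] ∈ W. The set

$$D=\bigcap_i D_i\ \cup\ \{c>0:c\le\neg b\}$$

is dense open, so some f_i meets it. Since b ∈ f_i(t) for a.e. t, this f_i meets D_i, a contradiction. ∎

*Proof of Theorem 3.1.* If B is a complete subalgebra of 𝔹_U, take X = {𝒢_s ∩ B : s ∈ Σ}. For W = 𝒢_s ∩ B, use the functions t ↦ 𝒢_{s⌢t} ∩ B on the powers of I. Facts (F1) and (F2) give (i) and (ii).

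Conversely, suppose X is given. Let 𝒟_{W,k} be the family of dense open sets met by f_{W,k}. By Lemma 3.2 we may reselect the functions so that 𝒟_{W,k} ⊆ 𝒟_{W,k+1}.

**Claim.** *If f : Iⁿ → X converges to W ∈ X, there is a nondecreasing h : ω → ω such that each D ∈ 𝒟_{W,k} belongs to 𝒟_{f(t),h(k)} for a.e. t.*

For each i, the arity of f_{f(t),i} is constant almost everywhere. Define f′_i(t⌢t′) = f_{f(t),i}(t′). This function converges to W. It meets D exactly when D ∈ 𝒟_{f(t),i} for a.e. t. By countable completeness, every D is met by some f′_i. Applying Lemma 3.2(c) to these functions and to each W-bounded family 𝒟_{W,k} proves the claim.

We now designate certain members of Σ as *checkpoints*, each with a depth and a label W_s ∈ X. The checkpoints of depth 0 are the sequences of length one. Label them so that every member of X occurs.

Suppose s has depth m, and s_0 ⊂ ⋯ ⊂ s_m = s are the checkpoints along it. Functions h_{s_0}, …, h_{s_{m−1}} have already been chosen. Set

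$$k(s)=\max_{i\le m}\ (h_{s_{m-1}}\circ\cdots\circ h_{s_i})(m),$$

where the empty composition is the identity. Let f_s = f_{W_s,k(s)}, with domain Iⁿ, and let h_s be given by the claim for f_s. The checkpoints of depth m+1 above s are the sequences s⌢t ∈ Σ with t ∈ Iⁿ. Their labels are W_{s⌢t} = f_s(t).

Every infinite branch of Σ passes through exactly one checkpoint of each depth. Let Ẇ_m name the label of the checkpoint of depth m on the generic branch. Let Ḣ name the filter

$$\{b\in B: b\in \dot W_m\text{ for all large }m\}.$$

If s has depth m and b ∈ W_s, then ⟦b ∈ Ẇ_{m+l}⟧ ∈ 𝒢_s for every l. This follows by induction on l, simultaneously for all s, from convergence and (F1). Consequently

$$b\in W_s\ \Longrightarrow\ [\![b\in\dot H]\!]\in\mathcal G_s. \tag{†}$$

We show that Ḣ is forced to be generic. Let D be dense open and let T be a condition. We may assume that its stem is a checkpoint s_i, of depth i. Choose m ≥ i with D ∈ 𝒟_{W_{s_i},m}. By the claim, we can successively choose checkpoints s_{i+1}, …, s_m in T with

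$$D\in\mathcal D_{W_{s_l},\ (h_{s_{l-1}}\circ\cdots\circ h_{s_i})(m)}\qquad(i\le l\le m).$$

By the definition of k(s_m), the function f_{s_m} meets D. So some checkpoint s_{m+1} ∈ T has a label containing an element d ∈ D. By (†), T is compatible with ⟦d ∈ Ḣ⟧.

Thus b ↦ ⟦b ∈ Ḣ⟧ is a complete homomorphism. It is injective by (†) at depth 0. ∎

## 4. Proof of Theorem A

### The two conditions are necessary

This is due to [BTW], and we include the short proof. Let B be a complete subalgebra of 𝔹_U. It is (κ,λ)-centered by (F1).

Given b > 0 and fewer than κ dense open sets, choose s with b ∈ 𝒢_s. By (F2) and Lemma 3.2(b), the given sets split into families ℰ_n (n < ω) with [ℰ_n] ∈ 𝒢_s. Then q = b ∧ ⋀_n [ℰ_n] is nonzero, and each ⋂ℰ_n is dense below q. So B is predistributive.

### (1) implies (2)

We use propositional formulas with conjunctions and disjunctions of size less than κ. The following compactness principle is due to Hayut [Hay].

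**Lemma 4.1.** *Assume (1). A theory in at most 2^λ variables is satisfiable if each of its subsets of size less than κ is satisfiable.*

*Proof.* By [EK], take truth assignments v_α (α < λ) that together extend all partial assignments of size less than κ. The sets {α : v_α satisfies φ}, for φ in the theory, generate a proper κ-complete filter on λ. Extend it to a κ-complete ultrafilter. By induction on formulas, the limit of the v_α along this ultrafilter satisfies the theory. ∎

Let B be predistributive and (κ,λ)-centered. It is λ⁺-cc. An element of B is determined by which of the λ filters contain it, so |B| ≤ 2^λ. Hence B has at most 2^λ maximal antichains. We construct X and U as in Theorem 3.1.

**Step 1. Every proper κ-complete filter F on B extends to a member of K(B).** (Compare [HS] for strongly compact κ.)

Use variables v_b for b ∈ B, and the axioms

$$v_b\ \ (b\in F),\qquad v_{\neg b}\leftrightarrow\neg v_b,\qquad v_{\bigwedge E}\leftrightarrow\bigwedge_{b\in E}v_b\ \ (|E|<\kappa).$$

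A model of this theory is a κ-complete ultrafilter extending F.

Given fewer than κ axioms, consider, for the b and E occurring in them, the dense open sets

$$\{c:c\le b\text{ or }c\le\neg b\},\qquad \{c:c\le\textstyle\bigwedge E\text{ or }c\le\neg b\text{ for some }b\in E\}.$$

Apply predistributivity to these sets, below the meet of the members of F that occur. Choose a decreasing sequence q_n ∈ d_n. Membership in the filter generated by the q_n satisfies the given axioms. Now Lemma 4.1 applies.

We can therefore fix X ⊆ K(B) of size at most λ that covers B⁺. Let 𝒟 be the family of downward closures of maximal antichains. It has size at most 2^λ, and every dense open set contains a member of it.

**Step 2. For each W ∈ X, the family 𝒟 is a union of W-bounded families 𝒟_{W,k} (k < ω).**

Use variables v_{D,k}, expressing D ∈ 𝒟_{W,k}. The axioms are:

- ⋁_k v_{D,k}, for each D ∈ 𝒟;
- ¬⋀_{D∈ℰ} v_{D,k}, for each k and each ℰ ⊆ 𝒟 with |ℰ| < κ and [ℰ] ∉ W.

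Given fewer than κ axioms, let b be the meet of the elements ¬[ℰ] for the families ℰ that occur. Then b ∈ W, so b > 0. Apply predistributivity to b and the sets D that occur, obtaining q and the d_k. Make v_{D,k} true exactly when d_k ⊆ D.

The given axioms of the first kind hold. If one of the second kind failed, we would have q = ⋁d_k ≤ [ℰ], although 0 < q ≤ ¬[ℰ]. So Lemma 4.1 applies again.

**Step 3. Construction of U.**

For i = (W,k) ∈ X × ω, consider the following subsets of X:

$$\{W':b\in W'\}\ \ (b\in W),\qquad \{W':W'\cap D\ne\emptyset\}\ \ (D\in\mathcal D_{W,k}).$$

They generate a proper κ-complete filter 𝔉_i on X. Indeed, if b ∈ W and ℰ ⊆ 𝒟_{W,k} has size less than κ, then b ∧ [ℰ] > 0. So some c ≤ b lies in ⋂ℰ, and some W′ ∈ X contains c.

There are λ pairs (y,p), where y ∈ I and p is a partial function from X × ω to X of size less than κ. Each y has λ supersets in I. So we can recursively assign distinct sets x(y,p) ⊇ y in I to these pairs. Choose functions f_i : I → X with

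$$f_i(x(y,p))=p(i)\qquad(i\in\operatorname{dom}p).$$

The sets {x : α ∈ x} for α < λ, together with the sets f_i⁻¹[Y] for all i and all Y ∈ 𝔉_i, then generate a proper κ-complete filter on I. By (1), it extends to a fine measure U.

With respect to U, the function f_{(W,k)} converges to W and meets every member of 𝒟_{W,k}. By Theorem 3.1, B embeds in ℙ_U.

### (2) implies (1)

Let F be a κ-complete filter on λ. Consider the pairs (p,A), where p is a sequence from λ of length less than κ and A ∈ F. An extension may shrink A and may end-extend p by members of A. This forcing is κ-closed and (κ,λ)-centered, so it embeds in some ℙ_U.

It adds a κ-sequence that is eventually in each A ∈ F. Since ℙ_U gives κ cofinality ω, there are ℙ_U-names τ_n (n < ω) for ordinals below λ that are forced to be eventually in each A ∈ F. Each

$$Z_n=\{A\subseteq\lambda:[\![\tau_n\in A]\!]\in\mathcal G_\emptyset\}$$

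is a κ-complete ultrafilter.

Suppose no Z_n extends F. Choose A_n ∈ F ∖ Z_n and put A = ⋂_n A_n ∈ F. Then ⟦∀n τ_n ∉ A⟧ ∈ 𝒢_∅, a contradiction. This proves Theorem A. ∎

**Remark 4.2.** Assume (1). Then a κ-distributive forcing embeds in some ℙ_U exactly when it is (κ,λ)-centered. By [EK], Add(κ,2^λ) is an example. For λ = κ⁺, this answers a question of [BTW] negatively: a subforcing with no dense subset of size κ⁺ need not singularize κ⁺.

It also corrects the assertion in [BTW, §5] that Add(κ,κ⁺⁺) is never a projection when λ = κ⁺. The argument there finds κ⁺⁺ conditions with a common stem, each deciding one coordinate. Their measure-one parts vary, however, so no single condition need make all these decisions. Similarly, Add(κ⁺,κ⁺⁺) embeds in some ℙ_U if 2^κ = κ⁺.

## 5. Proof of Theorem B

In this section λ is regular and U is normal. By Solovay's theorem [S], there is S ∈ U on which x ↦ sup x is injective. By normality, if C ⊆ λ is club then sup x ∈ C for a.e. x.

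### Recovering Prikry points from ordinals

Let s ∈ Σ, and let τ be a 𝔹_U-name for an ordinal below λ. Define k(s,τ) to be the least k ≥ |s| such that, for some φ : Σ → λ in V,

$$[\![\tau\le\varphi(\vec x\restriction k)]\!]\in\mathcal G_s.$$

It exists by (F2).

**Lemma 5.1.** *If k = k(s,τ) > |s|, there is π : λ → I in V with ⟦π(τ) = x_{k−1}⟧ ∈ 𝒢_s.*

*Proof.* We first show that ⟦sup x_{k−1} ≤ τ⟧ ∈ 𝒢_s. Otherwise, for a.e. t ∈ I^{k−1−|s|} and a.e. x, we have ⟦τ < sup x⟧ ∈ 𝒢_{s⌢t⌢x}. Since |x| < κ, some α ∈ x satisfies ⟦τ ≤ α⟧ ∈ 𝒢_{s⌢t⌢x}. For each such t, normality makes α independent of x on a measure-one set. By (F1), this contradicts the minimality of k.

Let φ witness the definition of k. For x ∈ S put

$$\psi(\sup x)=\sup\{\varphi(r):r\in\Sigma\text{ has last entry }x\},$$

and put ψ = 0 elsewhere. The supremum is over fewer than κ ordinals, so ψ maps λ into λ. Let C be the club of limit ordinals closed under ψ.

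Writing β = sup x_{k−1}, the statement

$$x_{k-1}\in S,\qquad \beta\in C,\qquad \beta\le\tau\le\psi(\beta)$$

has Boolean value in 𝒢_s. It implies β = max(C ∩ (τ+1)). So let π(α) be the member of S whose supremum is max(C ∩ (α+1)), whenever there is one. ∎

**Proposition 5.2.** *If an intermediate model N satisfies cf(λ) = ω, it contains an infinite subsequence of x⃗.*

*Proof.* Let τ_i (i < ω) name the terms of a cofinal sequence belonging to N. Let T, with stem s, be any condition forcing that this sequence is cofinal. Put k_i = k(s,τ_i), with witnesses φ_i.

Suppose the k_i are bounded by k, and put φ(r) = sup_i φ_i(r↾k_i) < λ for r of length k. By countable completeness, a direct extension of T forces τ_i ≤ φ(x⃗↾k) for all i. This contradicts cofinality, so the k_i are unbounded.

By Lemma 5.1, a direct extension of T forces x_{k_i−1} = π_i(τ_i) whenever k_i > |s|. The sequences ⟨k_i⟩ and ⟨π_i⟩ belong to V. The proposition follows by density. ∎

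### Models containing a subsequence

Let G be the generic filter on 𝔹_U. By the intermediate model theorem [J, Lemma 15.43], N = V[H], where H = G ∩ B for a complete subalgebra B ∈ V of 𝔹_U. Put

$$w_s=\mathcal G_s\cap B,\qquad X=\{w_s:s\in\Sigma\}.$$

Suppose ⟨x_{k_m} : m < ω⟩ ∈ N, where the k_m increase. The sequence ⟨k_m⟩ lies in V by (F3). Define

$$u_m=(x_{k_m},\,w_{\vec x\restriction k_{m+1}}).$$

**Proposition 5.3.** *N = V[u⃗].*

*Proof.* By Lemma 2.1, an element b ∈ B lies in H exactly when b ∈ w_{x⃗↾k_m} for all large m. Hence N ⊆ V[u⃗]. For the converse, we show that H and x_k determine w_{x⃗↾k}.

Enumerate X as ⟨w^α : α < λ⟩, allowing repetitions. For x ∈ I put X_x = {w^α : α ∈ x}. For distinct w, w′ ∈ X choose b(w,w′) ∈ w ∖ w′, with b(w′,w) = ¬b(w,w′). Put b(w,w) = 1, and define

$$c(w,x)=\bigwedge_{\alpha\in x}b(w,w^\alpha).$$

For fixed x, the elements c(w,x) with w ∈ X_x are pairwise disjoint.

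Fix s. For each α, we have b(w_s,w^α) ∈ w_{s⌢x} for a.e. x. By normality, a.e. x satisfies this for all α ∈ x simultaneously. Fineness and the κ-completeness of w_{s⌢x} now give

$$w_s\in X_x\quad\text{and}\quad c(w_s,x)\in w_{s^\frown x}\qquad\text{for a.e. }x.$$

By (F1), the statement "w_s ∈ X_{x_{|s|}} and c(w_s,x_{|s|}) ∈ G" has Boolean value in 𝒢_s.

Apply Lemma 2.1. For all large k, w_{x⃗↾k} is the unique w ∈ X_{x_k} with c(w,x_k) ∈ H. Thus N computes a tail of u⃗. The remaining finitely many terms belong to V. ∎

We recall the Mathias criterion for tree Prikry forcing. Attach a nonprincipal ultrafilter Z_r on a set Y to each r ∈ Y^{<ω}. The conditions are the trees with a stem in which every node r extending the stem has Z_r-many immediate successors.

**Lemma 5.4.** *Suppose that for every ⟨A_r⟩ ∈ V with A_r ∈ Z_r, a sequence y⃗ satisfies y_m ∈ A_{y⃗↾m} for all large m. Then y⃗ is generic over V.*

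*Proof.* The conditions having y⃗ as a branch form a filter. Let D be dense open. Give r rank 0 if it is the stem of a member of D, and choose such a member T_r. Give r rank at most α if Z_r-almost all its immediate successors have rank less than α.

Every node has a rank. Otherwise there would be a condition with only unranked nodes from its stem onward, and it would have no extension in D.

Choose A_r so that moving from r by a member of A_r lowers the rank if it is positive, and stays inside each T_{r′} such that r′ ⊆ r and r ∈ T_{r′}. Once y⃗ obeys these sets, it reaches a node r of rank 0 and then stays in T_r. ∎

**Proposition 5.5.** *The sequence u⃗ is generic for a tree Prikry forcing as in Theorem B(I).*

*Proof.* Let Y = I × X, and let u̇_m be the canonical 𝔹_U-name for u_m. Since u⃗ ∈ N, there are B-names v̇_m for members of Y such that

$$e=[\![\forall m\ \dot u_m=\dot v_m]\!]\in G.$$

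Suppose m ≥ 1, |s| = k_m and e ∈ 𝒢_s. Then

$$\{A\subseteq Y:[\![\dot u_m\in A]\!]\in\mathcal G_s\}=\{A\subseteq Y:[\![\dot v_m\in A]\!]\in w_s\}.$$

The right side depends only on m and w_s, so we may call this ultrafilter Z_{m,w_s}. The left side is the image of U^{k_{m+1}−k_m} under t ↦ (t(0), w_{s⌢t}). Hence

$$U\le_{RK}Z_{m,w_s}\le_{RK}U^{k_{m+1}-k_m}.$$

Attach Z_{m,w}, when defined, to each node of length m whose last entry has second coordinate w. Attach a fixed copy of U to all other nodes.

Let ⟨A_r⟩ ∈ V be measure-one sets for this assignment. A stem s as above determines r(s) = ⟨u_0, …, u_{m−1}⟩, whose last entry has second coordinate w_s. Thus ⟦u̇_m ∈ A_{r(s)}⟧ ∈ 𝒢_s.

By Lemma 2.1, for all large m we have e ∈ 𝒢_{x⃗↾k_m} and u_m ∈ A_{u⃗↾m}. Lemma 5.4 applies. ∎

We have proved (I), with g(s) = w_s, whenever cf^N(λ) = ω.

### The remaining models

**Proposition 5.6.** *Let B be a complete subalgebra of 𝔹_U. If b ∈ B⁺ forces in B that cf(λ) > ω, then b belongs to an indecomposable w_s.*

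*Proof.* Call s *bad* if w_s is not indecomposable, and choose a B-name τ_s witnessing this. Then k(s,τ_s) > |s|. By Lemma 5.1, there are a B-name ẏ_s for a member of I and an integer ℓ(s) ≥ |s| with

$$[\![\dot y_s=x_{\ell(s)}]\!]\in\mathcal G_s.$$

Suppose every s with b ∈ w_s is bad. Take a generic G containing b, and let N = V[G ∩ B]. The function s ↦ y_s that evaluates the names ẏ_s belongs to N. By Lemma 2.1, there is n_0 such that for all n ≥ n_0, the stem x⃗↾n is bad and y_{x⃗↾n} = x_ℓ for some ℓ ≥ n.

Working in N, define

$$Y_0=\{x_{n_0}\},\qquad Y_{i+1}=\{y_s:s\text{ is bad and has its last entry in }Y_i\}.$$

By induction, Y_i contains some x_n with n ≥ n_0 + i. So the suprema of the members of Y = ⋃_i Y_i are cofinal in λ.

Each member of I is the last entry of fewer than κ stems. Hence |Y|^N ≤ κ, and |Y|^N < κ if κ is regular in N. Whether κ is regular or singular in N, it follows that cf^N(λ) < κ.

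By (F3), a cofinality below κ cannot change between N and V[G]. Therefore cf^N(λ) = ω, contrary to the choice of b. ∎

If cf^N(λ) > ω, restrict B to the Boolean value of this statement. Proposition 5.6 then gives the covering in (II).

It remains to check the consequences stated in (II). Let b > 0, and let W be an indecomposable κ-complete ultrafilter containing b. Given fewer than κ names for ordinals below λ, a single member of W forces a common bound below λ on them. Since b was arbitrary, cf(λ) ≥ κ is forced.

Let Ċ name a club in λ. For each α choose h(α) < λ with

$$[\![\dot C\cap(\alpha,h(\alpha)]\ne\emptyset]\!]\in W.$$

If γ is a limit ordinal closed under h and cf(γ) < κ, then κ-completeness gives ⟦γ ∈ Ċ⟧ ∈ W. Every stationary subset of λ ∩ cof(<κ) contains such a γ. So b cannot force that Ċ misses it.

Finally, (I) implies cf^N(λ) = ω, so the two cases are exclusive. This proves Theorem B. ∎

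## 6. Proof of Theorem C

The hypothesis λ^{<λ} = λ implies that λ is regular. Identify Q with its dense image in B = ro(Q).

If W is indecomposable, every predense E ⊆ Q has a subset of size less than λ whose join lies in W. To see this, enumerate E in length at most λ, and apply indecomposability to the least index of a member of the generic filter.

This observation and κ-completeness give **(3) ⇒ (4)**. The implication **(2) ⇒ (1)** is immediate.

**(1) ⇒ (3).** Predistributivity was proved in §4. By Proposition 5.6, it suffices to show that Q forces cf(λ) > ω.

Suppose not. By Proposition 5.2, some Q-extension contains an infinite subsequence of a U-Prikry sequence. The suprema of its terms are eventually in every club of V. So some q ∈ Q forces, for some name Ė, that Ė is unbounded in λ and that Ė ∖ C is bounded for every club C ∈ V.

Enumerate the conditions below q as ⟨q_ξ : ξ < λ⟩. Let h(ξ,α) be the least β > α such that q_ξ does not force β ∉ Ė. Let C be the club of ordinals closed under h.

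There are ξ ≤ α < λ such that q_ξ forces Ė ∖ α ⊆ C. Then β = h(ξ,α) belongs to C. But ξ, α < β, so closure gives h(ξ,α) < β, a contradiction.

**(4) ⇒ (3).** Fix q and the assignment A ↦ A⁰. Let B_0 be the closure of Q in B under complements and joins of size less than λ. Then |B_0| ≤ λ. By (4), q and the elements ⋁A⁰ generate a proper κ-complete filter F on B_0.

Form the theory of Step 1 in §4 for B_0 and F. It has at most λ axioms, say φ_α (α < λ). The argument there shows that any fewer than κ of them are satisfiable. For each x ∈ I choose an assignment satisfying all φ_α with α ∈ x. The U-limit of these assignments gives a κ-complete ultrafilter W_0 ⊇ F on B_0.

Let W be the upward closure of W_0 in B. It is a κ-complete filter containing q. Given b ∈ B, take a maximal antichain A ⊆ Q of conditions deciding b. Then ⋁A⁰ ∈ W_0 is the join of two members of B_0, one below b and one below ¬b. So W is an ultrafilter.

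Given a name τ for an ordinal below λ, take a maximal antichain A of conditions deciding τ. Then ⋁A⁰ forces a bound on τ below λ. So W is indecomposable.

**(3) ⇒ (2).** Let U′ be any fine measure. Choose a set X of at most λ indecomposable members of K(B) that covers Q, and hence B⁺. We verify condition (ii) of Theorem 3.1 for U′.

Fix W ∈ X. Let ⟨E_α : α < λ⟩ enumerate the subsets of Q of size less than λ whose joins belong to W. Let D_α be the dense open set of nonzero elements that lie below a member of E_α or below ¬⋁E_α.

For x ∈ I, apply predistributivity to the sets D_α (α ∈ x) below the element

$$b_x=\bigwedge_{\alpha\in x}\bigvee E_\alpha\in W.$$

Choose one element c_{x,k} ≤ b_x from each of the resulting sets d_k. Then for each α ∈ x, some c_{x,k} lies below a member of E_α. Let f_{W,k}(x) be a member of X containing c_{x,k}.

Let b ∈ W. Applying the opening observation to the conditions deciding b gives α with ⋁E_α ≤ b. Then b ∈ f_{W,k}(x) whenever α ∈ x. So every f_{W,k} converges to W.

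Let D be dense open. The same observation gives α with E_α ⊆ D. For each x containing α, some c_{x,k} lies in D. By countable completeness, a single k works for U′-almost every x. So f_{W,k} meets D. This proves Theorem C. ∎

The implications (4) ⇒ (3) ⇒ (2) used only a fine measure, and not normality.

**Corollary 6.1.** *Suppose λ = λ^{<λ} > κ and μ^{<κ} < λ for all μ < λ. Then every <κ-strategically closed forcing of size at most λ embeds in ℙ_U for every fine measure U on P_κ(λ).*

*Proof.* Such a forcing Q is κ-distributive. We verify the rest of (4) by playing along a filtration, as in [BG].

Fix q ∈ Q. For each length below κ, fix a winning strategy for the player who must supply lower bounds in the descending game below q. Write Q as a continuous increasing union of sets Q_α (α < λ), each of size less than λ and containing q. By the cardinal arithmetic, there is a club such that Q_α is closed under all these strategies whenever α is in the club and has cofinality κ.

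For each maximal antichain A, choose such an α = α(A) so that every member of Q_α has an extension in Q_α lying below a member of A ∩ Q_α. Put A⁰ = A ∩ Q_α.

Given fewer than κ maximal antichains, list them as A_i (i < γ), with γ < κ and α(A_i) nondecreasing. Play against the strategy for length γ+1. At round i, all earlier moves lie in Q_{α(A_i)}, and hence so does the strategy's move. Extend it within Q_{α(A_i)} to a condition below a member of A_i⁰. The strategy's last move is the required r. ∎

In particular, if 2^κ = κ⁺, then Add(κ⁺,1) and Col(κ,κ⁺) embed in ℙ_U for every fine measure U on P_κ(κ⁺). Benhamou and Goldberg [BG] asked whether normality can be dropped, and whether the embedding can fail under GCH. Given 2^κ = κ⁺, which they show is necessary for Add(κ⁺,1), the answers are yes and no respectively.

## 7. Proof of Theorem D

### Part (a)

Let Q ∈ 𝒞, with underlying set contained in 2^λ. Write Q = ⋃_{β<λ} C_β, with each C_β centered and upward closed.

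By Laver's theorem [L], there are a function ℓ and an elementary embedding j : V → M with critical point κ such that j(κ) > 2^λ, M is closed under 2^λ-sequences, and

$$j(\ell)(\kappa)=(Q,\le,\langle C_\beta:\beta<\lambda\rangle).$$

Let U be the normal measure derived from j[λ], and put

$$\mathcal H=\{j(f)(j[\lambda]):f\in V,\ \operatorname{dom}f=I\}\prec M.$$

The hull ℋ contains κ, j↾λ, and the displayed structure. It contains each Z ⊆ λ, since Z = (j↾λ)⁻¹[j(Z)]. Hence H(λ⁺) ⊆ ℋ. Since |H(λ)| = λ, it follows that j↾H(λ) ∈ ℋ.

For α < λ and p ∈ Q, put r_α(p) = {β < α : p ∈ C_β}. If Y ⊆ P(α) has the finite intersection property, the set

$$F(\alpha,Y)=\{p\in Q:r_\alpha(p)\in Y\}$$

is centered. Let 𝒳 be the collection of these sets. Each belongs to ℋ, because Y ∈ H(λ⁺). Also each C_β belongs to 𝒳, as witnessed by α = β+1 and Y = {Z ⊆ α : β ∈ Z}.

**Claim.** *For each F ∈ 𝒳 there is a function x ↦ F_x from I to 𝒳 such that every p ∈ F belongs to a.e. F_x, and every maximal antichain meets a.e. F_x.*

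Put δ = sup j[λ] < j(λ), and let r = j(⟨r_α : α < λ⟩)(δ).

In M, the centered set j[F] has a lower bound. The forcing j(Q) is j(κ)-closed there, and Q has at most 2^λ maximal antichains. So some lower bound of j[F] lies below an element a_A ∈ j(A) for every maximal antichain A ∈ V. Put

$$Y=\{r(j(p)):p\in F\}\cup\{r(a_A):A\text{ is a maximal antichain of }Q\}\in M.$$

This family has the finite intersection property. Indeed, any finitely many of the conditions j(p) and a_A lie in j(E) for some E ⊆ Q with |E| < λ. There is α < λ such that every finite subset of E with a lower bound is contained in some C_β with β < α. Apply j to this statement, and note that j(α) < δ.

The two maps p ↦ r(j(p)) and A ↦ r[j(A)] belong to ℋ. For the first, r(j(p)) = ⋃_{α<λ} j(r_α(p)). For the second, enumerate A as ⟨a_ξ : ξ < γ⟩ with γ < λ, and put R_α = ⟨r_α(a_ξ) : ξ < γ⟩ ∈ H(λ). Then

$$r[j(A)]=\Big\{\bigcup_{\alpha<\lambda}j(R_\alpha)(\xi):\xi<j(\gamma)\Big\}.$$

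Thus both maps are definable in M from j↾H(λ) and j(ℓ)(κ).

By elementarity, some Y′ ∈ ℋ is a family of subsets of δ with the finite intersection property that contains r(j(p)) for each p ∈ F and meets each r[j(A)]. Write Y′ = j(x ↦ Y_x)(j[λ]), and set F_x = F(sup x, Y_x). This proves the claim.

Now label the nonempty stems by members of 𝒳. Use all the C_β as labels of stems of length one. If s has label F, give s⌢x the label F_x. Let Ḣ name the set of p that belong to the label of x⃗↾n for all large n.

This set is forced to be centered. If p belongs to the label of s, then ⟦p ∈ Ḣ⟧ ∈ 𝒢_s, exactly as in (†). By the claim and density, Ḣ meets every maximal antichain in V, so it generates a generic filter. Every p ∈ Q is forced into Ḣ by some condition. Hence Q embeds in ℙ_U.

### Part (b)

We use a diagonalization in the style of Shelah's black box. Fix a fine measure U. Let Λ be the set of functions from Σ to ω₁, and let 𝒯 be the tree of sequences from Λ of length less than κ. Both 𝒯 and its set of branches Λ^κ have size 2^λ.

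For η ∈ Λ^κ and s ∈ Σ, let e_η(s) be the eventual value of η(i)(s) as i approaches κ, or 0 if there is none. For each n, the function e_η is constant almost everywhere on Iⁿ. Choose c(η) < ω₁ different from these countably many constants.

A *tail of η* is a function of the form

$$\{(\eta\restriction i,\ c(\eta)):\theta\le i<\kappa\},\qquad\theta<\kappa.$$

Let Q consist of the partial functions from 𝒯 to ω₁ that are unions of fewer than κ tails and singletons, ordered by reverse inclusion. Then |Q| ≤ 2^λ, and the union of fewer than κ pairwise compatible conditions is a condition.

For p ∈ Q, choose θ(p) < κ above the levels of its singletons and the starting levels of its tails. Let p⁻ be the restriction of p to levels at most θ(p). Then |p⁻| < κ. Moreover, p(ν) = p(ν↾θ(p)) for every ν ∈ dom p above level θ(p).

Thus two conditions p and q with θ(p) = θ(q) are compatible whenever p⁻ and q⁻ agree on their common domain. The Δ-system lemma now gives the κ⁺-chain condition.

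By [EK], there are λ functions g : 𝒯 → ω₁ that together extend all the p⁻. Each p is then contained in one of the λ functions ν ↦ g(ν↾θ), with θ < κ, where ν↾θ = ν if ν is shorter than θ. The conditions contained in a fixed function form a centered set. So Q ∈ 𝒞.

For every η, the conditions containing a tail of η are dense. Indeed, if p contains no such tail, then η↾i ∉ dom p for all large i. So Q adds a function f : 𝒯 → ω₁ such that, for each η ∈ Λ^κ in V,

$$f(\eta\restriction i)=c(\eta)\qquad\text{for all large }i<\kappa.$$

Suppose Q embeds in ℙ_U, and let ḟ be a ℙ_U-name for this function. In V, define a branch η by recursion: η(i)(s) is the unique γ < ω₁ such that

$$[\![\dot f(\eta\restriction i)=\gamma]\!]\in\mathcal G_s.$$

By (F2), there is n such that for a.e. t ∈ Iⁿ, some θ_t < κ satisfies

$$[\![\forall i\ge\theta_t\ \ \dot f(\eta\restriction i)=c(\eta)]\!]\in\mathcal G_t.$$

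Then e_η(t) = c(η) for a.e. t ∈ Iⁿ, contrary to the choice of c(η). This proves Theorem D. ∎
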